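\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cox}{\mathrm{Cox}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Num}{\mathrm{Num}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\HF}{^{\mathrm{HF}}}

\begin{document}
\title{The Cox rings of Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artebani, Hausen, and Laface proved that the Cox ring of an Enriques surface is finitely generated exactly when the automorphism group is finite. We determine a minimal set of generators for the Cox ring of every complex Enriques surface: it is given by the smooth rational curves, the irreducible half-fibers, and explicit classes of square $2$, $4$, and $10$. For unnodal surfaces we find the number of minimal relations in each degree, proving an analogue of the Batyrev--Popov conjecture. We also count the generators for the seven types of Mori dream Enriques surfaces.
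\end{abstract}

\maketitle

\section{Introduction}

The sections of all the line bundles on a smooth projective variety $Y$ with finitely generated Picard group form a single graded algebra, the \emph{Cox ring}
\[
\Cox(Y)=\bigoplus_{L\in\Pic(Y)}H^0(Y,L).
\]
There are two basic problems about it: to decide whether it is finitely generated, in which case $Y$ is a \emph{Mori dream space}, and to find its generators and relations \cite{ADHL15}. The model case is that of del Pezzo surfaces. Batyrev and Popov found the generators and conjectured that the relations are quadratic \cite{BP04}, and the proof of the conjecture was completed in \cite{TVV09}.

For K3 and Enriques surfaces, the first problem was solved in \cite{AHL10}: the Cox ring is finitely generated if and only if the automorphism group is finite. On a K3 surface, the degrees of the generators are bounded in terms of the Hilbert basis of the nef cone \cite{ACL21}, and they have been computed in many families of small Picard number \cite{AHL10,Ott13,ACL21,ACR20}. There are also results for extremal rational elliptic surfaces \cite{AGL16}, for Jacobian elliptic surfaces of Kodaira dimension one \cite{LL26}, and for the infinitely generated Cox rings of hypersurfaces of Wehler type \cite{OYZ26}. As far as we know, minimal generators had not been determined for any Enriques surface.

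Here we work over $\mathbb{C}$ and determine them for all Enriques surfaces. Recall that every elliptic pencil $|2F|$ on such a surface has two double fibers, whose supports are the \emph{half-fibers}. We call the other fibers \emph{simple}. If $L$ is nef and big, then $\phi(L)$ is the minimum of $L\cdot F$ over all half-fibers.

\begin{theorem}
\label{thm:main}
Let $Y$ be an Enriques surface. A minimal set of homogeneous generators of $\Cox(Y)$ has exactly one element in each of the following degrees $L$, and no other elements.
\begin{enumerate}
\item $L$ is the class of a smooth rational curve.
\item $L$ is the class of an irreducible half-fiber.
\item $L\sim 2F+R+K_Y$, where $F$ is a half-fiber and $R$ is a smooth rational curve with $R\cdot F=1$ which meets every component of every simple fiber of $|2F|$.
\item $L$ is nef, $L^2=4$, $\phi(L)=2$, and the smooth rational curves orthogonal to $L$ form a configuration of type $D_9$ or $A_8$. For $A_8$, we also require that no member of $|L|$ is the sum of a smooth rational curve and an irreducible half-fiber.
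\item $L$ is nef, $L^2=10$, $\phi(L)=3$, and the smooth rational curves orthogonal to $L$ form a configuration of type $A_9$.
\end{enumerate}
\end{theorem}

So $\Cox(Y)$ is always generated by curves of arithmetic genus at most $6$, and genus at most $2$ is enough if $Y$ has no chain of eight smooth rational curves. If $Y$ is \emph{unnodal}, i.e. it has no smooth rational curves, then the half-fibers generate. In this case, which includes the general Enriques surface, we also describe the relations.

\begin{theorem}[Theorem~\ref{thm:relations}]
Let $Y$ be unnodal. Then every minimal relation among the sections defining the half-fibers has a nonzero quadratic part. For $L$ effective with $L^2>0$, the number of minimal relations of degree $L$ equals the number of members of $|L|$ which are sums of two half-fibers, with three exceptions. It is $0$ if $L^2=2$, it is $15$ if $L^2=4$ and $\phi(L)=2$, and it is $239$ if $L\sim2M+K_Y$ with $M^2=2$. There are no other minimal relations.
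\end{theorem}

At the other extreme are the Mori dream Enriques surfaces, which fall into Kond\=o's seven types \cite{Kon86}.

\begin{theorem}[Theorem~\ref{thm:finite}]
For Enriques surfaces of types $\mathrm{I},\ldots,\mathrm{VII}$, the minimal number of generators of the Cox ring is respectively
\[
27,\quad135,\quad72,\quad112,\quad52,\quad92,\quad577.
\]
\end{theorem}

The proofs use isotropic sequences to cut the nef cone into Weyl chambers of the $E_{10}$ lattice. Koszul complexes of half-fibers reduce Theorem~\ref{thm:main} to finitely many vectors in a chamber, and we treat these by studying which members of an isotropic sequence are nef. We do not determine the relations when $Y$ contains smooth rational curves.

\section{Preliminaries on Enriques surfaces and their Cox rings}

\subsection{Linear systems and generators}

Let $Y$ be an Enriques surface, $K=K_Y$, and let $\pi\colon X\to Y$ be the K3 cover. A class $w\in\Num(Y)$ comes from two line bundles $M$ and $M+K$. We call $w$ effective if one of them is, and we write $H^i(w)=0$ if $H^i$ vanishes for both. An \emph{isotropic vector} will always be a primitive class of square zero in the closed positive cone. Two isotropic vectors are \emph{adjacent} if their product is $1$. If $v$ is nef and big, the $(-2)$-curves orthogonal to $v$ are its \emph{contracted curves}.

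We use the following standard facts. See \cite[Chapter~VIII]{BHPV04}, \cite[Chapters~III and~IV]{CD89}, and, for the last assertion, also \cite{Rei88}.
\begin{enumerate}[(F1)]
\item The integral curves of negative square are the smooth rational curves, i.e. the $(-2)$-curves. We have $\chi(M)=1+M^2/2$, nonzero classes in the closed positive cone are effective, and nef and big line bundles have no higher cohomology.
\item A nef isotropic vector is the class of exactly two effective divisors, the disjoint half-fibers $F$ and $F'\sim F+K$. They have Kodaira type $\mathrm{I}_n$ with $n\geq0$. Moreover, $H^1(F)=0$, the bundle $\cO_F(F)$ has order $2$, and $\pi^{-1}(F)$ is connected.
\item Let $L$ be nef and big. If $\phi(L)\geq2$, then $|L|$ is base point free. If $\phi(L)\geq3$, then $|L|$ separates any two points which do not lie on the same connected component of the union of the contracted curves.
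\end{enumerate}

Concretely, $\Cox(Y)$ is the domain $\bigoplus_{w\in\Num(Y)}H^0(X,\pi^*w)$. An effective divisor $D$ on $Y$ defines an element $x_D$, and $x_Dx_E=x_{D+E}$ up to scalars. Let $\fm$ be the ideal spanned by the $x_D$ with $D\neq0$.

\begin{definition}
For $L\neq0$, let $\delta(L)=\dim(\fm/\fm^2)_L$. This is the number of elements of degree $L$ in any minimal set of homogeneous generators. Note that $(\fm^2)_L$ is the subspace of $H^0(L)$ spanned by the non-integral members of $|L|$.
\end{definition}

\subsection{Isotropic sequences and the $E_{10}$ lattice}
\label{sec:lattice}

We refer to \cite{Cos85}, \cite[Chapter~II]{CD89}, and \cite{Knu20} for this material. An \emph{isotropic sequence} consists of ten pairwise adjacent isotropic vectors $f_1,\ldots,f_{10}$. The class $\Delta=\frac13\sum f_i$ is integral, and
\[
\alpha_i=f_{i+1}-f_i\quad(1\leq i\leq9),\qquad\alpha_0=\Delta-f_8-f_9-f_{10}
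\]
is a basis of simple roots of $\Num(Y)\cong E_{10}$. The roots $\alpha_1,\ldots,\alpha_9$ form a chain, and $\alpha_0$ meets $\alpha_7$. The reflections $s_i$ in these roots generate the Weyl group $W$. The dual basis of \emph{fundamental weights} is
\[
\omega_j=f_1+\cdots+f_j\quad(1\leq j\leq7),\quad\omega_8=2\Delta-f_9-f_{10},\quad\omega_9=\Delta-f_{10},\quad\omega_0=\Delta,
\]
and it spans the \emph{chamber} of the sequence. Every class $v$ in the positive cone lies in a chamber. The expression $v=\sum a_j\omega_j$ with $a_j\geq0$ is independent of the chamber, and we call it the \emph{type} of $v$.

For $v^2>0$, let $\phi(v)$ be the minimum of $v\cdot f$ over the isotropic vectors $f$. We call $f$ \emph{minimal} for $v$ if it attains this value. The stabilizer $W_v$ is generated by the $s_j$ with $a_j=0$, and the minimal vectors form the orbit $W_vf_1$. In particular, $\phi(v)=v\cdot f_1$ is linear on the chamber. The values on the fundamental weights are as follows.
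\begin{center}
\begin{tabular}{|c|cccccccccc|}
\hline
$j$&1&2&3&4&5&6&7&8&9&0\\
\hline
$\omega_j^2$&0&2&6&12&20&30&42&18&4&10\\
$\phi(\omega_j)$&0&1&2&3&4&5&6&4&2&3\\
\hline
\end{tabular}
\end{center}
For $1\leq i\leq9$, put $e_i=f_i-\frac12\omega_9$. These vectors are orthogonal to $\omega_9$ and to each other, and $e_i^2=-1$. The roots orthogonal to $\omega_9$ are the $\pm e_i\pm e_j$, and the minimal vectors for $\omega_9$ are the $\frac12\omega_9\pm e_i$.

\begin{lemma}
\label{lem:numerics}
Let $v=\sum a_j\omega_j$ with $v^2>0$, and let $\phi=\phi(v)$.
\begin{enumerate}[(a)]
\item We have $v^2\geq\phi^2$, with equality only for multiples of $\omega_9$. If two distinct weights other than $\omega_1$ occur in $v$, then $v^2\geq\phi^2+3$.
\item If $v^2<4\phi$, then $v$ has type $\omega_2$, $\omega_3$, $\omega_9$, or $\omega_0$.
\item If $f$ is minimal for $v$ and $v-2f=kg$, with $g$ an isotropic vector and $k\geq2$, then $v$ has type $2\omega_2$ or $2\omega_9$.
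\end{enumerate}
\end{lemma}

\begin{proof}
By the table, $\omega_j^2\geq\phi(\omega_j)^2$, strictly unless $j=1,9$. By the Hodge index theorem, $\omega_i\cdot\omega_j>\phi(\omega_i)\phi(\omega_j)$ for $i\neq j$. Expanding $v^2-\phi^2$ gives (a).

In (b) we have $\phi\leq3$ by (a). The types with $\phi\leq3$ and $a_1=0$ are
\begin{equation}
\label{eq:small}
\omega_2;\qquad\omega_9,~\omega_3,~2\omega_2;\qquad\omega_0,~\omega_4,~\omega_2+\omega_9,~\omega_2+\omega_3,~3\omega_2,
\end{equation}
of squares $2,4,6,\ldots,18$ in this order. Adding $\omega_1$ increases the square by $2\phi$, and (b) follows.

In (c) we have $k(f\cdot g)=\phi\leq v\cdot g=2(f\cdot g)$. So $k=2$, and $u=v/2$ satisfies $u^2=2\phi(u)$. By (b), $u$ has type $\omega_2$ or $\omega_9$.
\end{proof}

The nef cone is cut out of the closed positive cone by roots. So every nef and big class $v$ lies in a \emph{nef chamber}, i.e. a chamber for which all $(-2)$-curves are positive roots. Since $W_v$ permutes the positive roots which are not orthogonal to $v$, the following hold in a nef chamber containing $v$.
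\begin{enumerate}[(N1)]
\item A $W_v$-conjugate of a class in the chamber is nef if and only if it is non-negative on the contracted curves of $v$.
\item The vector $f_k$ is nef unless $f_k-f_i$ is a $(-2)$-curve for some $i<k$. For fixed $i$, at most one of the roots $f_k-f_i$ is a $(-2)$-curve.
\end{enumerate}
Indeed, the first part of (N2) is (N1) for $\Delta$, and the second holds because $(f_k-f_i)\cdot(f_l-f_i)=-1$ for distinct $i,k,l$.

\section{Half-fibers and multiplication of sections}

\subsection{Koszul complexes and vanishing}

Koszul complexes are a standard tool for Cox rings, see \cite[\S\,2.1]{ACL21}. We need the following cases.

\begin{lemma}
\label{lem:koszul}
Let $L$ be a line bundle, and let $A_1,A_2,A_3$ be effective divisors, no two of which have a common component.
\begin{enumerate}[(a)]
\item The kernel of $H^0(L-A_1)\oplus H^0(L-A_2)\to H^0(L)$ consists of the Koszul relations $(x_{A_2}s,-x_{A_1}s)$. If $H^1(L-A_1-A_2)=0$, then the image consists of all sections vanishing on the scheme $A_1\cap A_2$.
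\item Assume $A_1\cap A_2\cap A_3=\emptyset$, and put $M=L-A_1-A_2-A_3$. The map $\bigoplus_iH^0(L-A_i)\to H^0(L)$ is surjective if $H^2(M)=0$ and $H^1(L-A_i-A_j)=0$ for all $i\neq j$. Its kernel is spanned by the Koszul relations if $H^1(M)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Koszul complex resolves $\cO_{A_1\cap A_2}$ in (a), and it is exact in (b). Twist by $L$, split into short exact sequences, and take cohomology.
\end{proof}

A \emph{nodal root} is the image of a $(-2)$-curve under a product of reflections in $(-2)$-curves. As for any reflection group, a nodal root is up to sign a sum of $(-2)$-curves, and the reflection in a $(-2)$-curve $R$ permutes the positive nodal roots other than $R$. The next lemma is a form of the vanishing theorem of \cite{KL07}.

\begin{lemma}
\label{lem:vanishing}
Let $w$ be an isotropic vector or a class in the open positive cone. If $w\cdot\alpha\geq-1$ for every positive nodal root $\alpha$, then $H^1(w)=0$.
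\end{lemma}

\begin{proof}
If $w$ is nef, use (F1) and (F2). Otherwise $w\cdot R=-1$ for a $(-2)$-curve $R$, so $H^1(M)\cong H^1(M-R)$ for $M$ of class $w$. The class $w-R$ is the reflection of $w$ in $R$, so it satisfies the same hypotheses. We conclude by induction on the degree with respect to an ample class.
\end{proof}

\subsection{Adjacent half-fibers}

Part (a) below is known, see \cite[\S\,3]{DM19}. Triples for which $f+g-h$ is effective are studied in \cite{MMV22}.

\begin{lemma}
\label{lem:adjacent}
Let $F,G$ be half-fibers with adjacent classes $f,g$.
\begin{enumerate}[(a)]
\item $F$ and $G$ have no common component, so they meet in one reduced point $P$.
\item If a half-fiber $H$ passes through $P$ and its class $h$ is adjacent to $f$ and $g$, then the root $f+g-h$ is effective.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=A+B_1$ and $G=A+B_2$, where $B_1,B_2$ have no common component. Then $1=B_1\cdot G\geq B_1\cdot A$. If $A\neq0$, then $B_1\cdot A\geq2$ because $F$ is a cycle. This proves (a).

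In (b) we have an exact sequence
\[
0\to\cO_Y(H-G-F)\to\cO_Y(H-G)\to\cO_F\to0.
\]
The roots $h-g$ and $g-h$ are not effective, as they are negative on the nef classes $h$ and $g$ respectively. So the middle term has no cohomology, and $H^2(H-G-F)\cong H^1(\cO_F)\neq0$. Now apply Serre duality.
\end{proof}

\begin{lemma}
\label{lem:genus2}
In a nef chamber, one of the following holds for the two pencils of class $\omega_2$. Here $F_i$ is a half-fiber of class $f_i$.
\begin{enumerate}[(a)]
\item The class $f_2$ is nef, and $|F_1+F_2|$ and $|F_1+F_2'|$ have no fixed component.
\item The root $\alpha_1$ is a $(-2)$-curve $R$, the pencil $|2F_1+R|$ has fixed part $R$, and $|F_1+F_1'+R|$ has no fixed component.
\end{enumerate}
\end{lemma}

\begin{proof}
The dichotomy follows from (N2). Exchanging each half-fiber with the other half-fiber of its pencil gives a second member, which proves the claims except for $L=F_1+F_1'+R$. In this case $H^1(F_1'+R)\cong H^1(F_1')=0$, so $H^0(L)$ surjects onto $H^0(L|_{F_1})$. Let $P=R\cap F_1$. By (F2), $L|_{F_1}=\cO_{F_1}(P)\otimes\cO_{F_1}(F_1)$ is isomorphic to $\cO_{F_1}(Q)$ for a smooth point $Q\neq P$ of $F_1$. So some member of $|L|$ contains neither $R$ nor a component of $F_1$. The same applies to $F_1'$.
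\end{proof}

\subsection{Classes with contracted curves}

\begin{lemma}
\label{lem:criterion}
Let $L$ be nef and big of class $v$, with $\phi(v)\geq2$, and let $R$ be a contracted curve. Then $\delta(L)\leq1$, with equality if and only if every non-integral member of $|L|$ contains $R$. If equality holds, then $|L|$ maps all contracted curves to the same point. Moreover:
\begin{enumerate}[(a)]
\item $\delta(L)=0$ if $v=u+u'$, where $u$ is a nef class whose type is a fundamental weight (possibly $\omega_1$), and $u'$ is nef and big with $\phi(u')\geq2$;
\item $\delta(L)=1$ if $v$ is primitive and the contracted curves form a connected configuration of rank $9$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (F3), the sections vanishing on a contracted curve form a hyperplane, and it is contained in $(\fm^2)_L$. This gives the first assertions. In (a), some divisor $D$ of class $u$ does not contain $R$, by (F2), (F3), or Lemma~\ref{lem:genus2}. We add to it a general member of the base point free system $|L-D|$. In (b), a member not containing $R$ is disjoint from the whole configuration. So the classes of its components lie in $\mathbb{Z}v$, and it is integral.
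\end{proof}

\section{The generators of the Cox ring}

\subsection{The main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L\neq0$ be effective, of class $v$. If $L$ is not nef, then every member of $|L|$ contains a fixed $(-2)$-curve $R$. So $\delta(L)=1$ if $L\sim R$, and $\delta(L)=0$ otherwise. If $L$ is nef and $L^2=0$, then an integral member of $|L|$ is a half-fiber or a simple fiber of a pencil $|2F|$. The section defining a simple fiber is a combination of $x_F^2$ and $x_{F'}^2$. This accounts for (1) and (2).

If $L$ is nef and big, we apply Proposition~\ref{prop:w2} when $v$ has type $\omega_2$, Proposition~\ref{prop:w3} when it has type $\omega_3$ or $2\omega_2$, Proposition~\ref{prop:w9} when it has type $\omega_9$, and Proposition~\ref{prop:large} in all other cases. These give (3), (4), and (5).
\end{proof}

In the rest of this section, $L$ is nef and big, and we fix a nef chamber containing its class $v=\sum a_j\omega_j$.

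\subsection{Reduction to four types}

\begin{proposition}
\label{prop:pencil}
Assume that $f_1$ is orthogonal to all contracted curves, and that $v$ does not have type $\omega_2$, $\omega_3$, $\omega_9$, $\omega_0$, $2\omega_2$, or $2\omega_9$. Then $H^1(v-2f_1)=0$ and $\delta(L)=0$.
\end{proposition}

\begin{proof}
Put $\phi=\phi(v)$ and $w=v-2f_1$. By Lemma~\ref{lem:numerics}, $w^2=v^2-4\phi\geq0$, and $w$ is primitive if $w^2=0$. Also, $w\cdot f_1>0$. Suppose that a positive nodal root $\alpha$ has $w\cdot\alpha\leq-2$. Let $a=\alpha\cdot f_1$ and $b=\alpha\cdot v$, so that $0\leq b\leq2a-2$. If $a=1$, then $\alpha$ is a sum of contracted curves and it is not orthogonal to $f_1$, against the assumption. So $a\geq2$.

By the Hodge index theorem, the Gram determinant $2\phi^2+2ab\phi-a^2v^2$ of $v,f_1,\alpha$ is non-negative. Hence
\[
0\leq a^2(v^2-4\phi)\leq2\phi(\phi-2a).
\]
So $\phi\geq2a\geq4$. Using $v^2\geq\phi^2$ we get $4\phi(\phi-4)\leq2\phi(\phi-4)$. Then $\phi=4$ and $v^2=16$, so $v$ has the excluded type $2\omega_9$. Therefore $H^1(w)=0$ by Lemma~\ref{lem:vanishing}. Lemma~\ref{lem:koszul}~(a) for $F_1,F_1'$ gives $\delta(L)=0$.
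\end{proof}

\begin{proposition}
\label{prop:large}
Assume that $v$ does not have type $\omega_2$, $\omega_3$, $2\omega_2$, or $\omega_9$. Then $\delta(L)=1$ if $v$ has type $\omega_0$ and its contracted curves form an $A_9$-configuration, and $\delta(L)=0$ otherwise.
\end{proposition}

\begin{proof}
If $a_1>0$, then Proposition~\ref{prop:pencil} applies. So let $a_1=0$.

Suppose first that $v$ is ample. By Proposition~\ref{prop:pencil}, only the types $2\omega_9$ and $\omega_0$ remain. All minimal vectors are nef by (N1). We claim that two adjacent ones $f,g$ satisfy $H^1(v-f-g)=0$. For $2\omega_9$, the class $v-f_1-f_2=(\omega_9-f_1)+(\omega_9-f_2)$ is nef and big. For $\omega_0$, the class $v-f_9-f_{10}$ is obtained from $f_1$ by applying $s_1,\ldots,s_7,s_0$ in turn, and each step adds the simple root once. Such a step preserves the property of having product at least $-1$ with all positive roots, so Lemma~\ref{lem:vanishing} applies. This proves the claim. By Lemma~\ref{lem:koszul}~(a), $(\fm^2)_L$ contains the sections vanishing at $F\cap G$ and those vanishing at $F\cap G'$. These are distinct hyperplanes by (F3), so $\delta(L)=0$.

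Now suppose that the union $Z$ of the contracted curves is nonempty. If $v$ is not a fundamental weight, let $u$ be a weight occurring in $v$ with $\phi(u)$ smallest. Then $\phi(v-u)\geq2$ because $v\neq2\omega_2$, and Lemma~\ref{lem:criterion}~(a) applies. So let $v=\omega_j$ with $j\in\{4,5,6,7,8,0\}$. By Lemma~\ref{lem:criterion} and (F3), we may assume that $Z$ is connected.

Let $j=0$. The contracted curves are among the roots $f_b-f_a$. If $Z$ has type $A_9$, then $\delta(L)=1$ by Lemma~\ref{lem:criterion}~(b). Otherwise, as $Z$ is connected, some index $k$ occurs in none of its curves. Then $f_k$ and $\Delta-f_k$ are nef by (N1), and Lemma~\ref{lem:criterion}~(a) applies.

Let $4\leq j\leq8$. Write the root system orthogonal to $v$ as $\Psi_1+\Psi_2$, where $\Psi_1$ is the irreducible component containing $\alpha_1$. If the curves of $Z$ lie in $\Psi_2$, then Proposition~\ref{prop:pencil} applies. So assume that they lie in $\Psi_1$. With $\theta=s_0(\Delta-f_7)=2\Delta-f_7-f_8-f_9-f_{10}$, we have
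\begin{gather*}
\omega_8=(\Delta-f_9)+(\Delta-f_{10}),\qquad\omega_7=\Delta+s_0\Delta,\qquad\omega_6=\Delta+\theta,\\
\omega_5=(\Delta-f_6)+\theta,\qquad\omega_4=(\Delta-f_5-f_6)+\theta.
\end{gather*}
Every summand other than $\Delta-f_5-f_6$ is conjugate to $\omega_9$ or $\omega_0$ under the Weyl group of $\Psi_2$, so it is nef by (N1). For $j\geq5$, we conclude by Lemma~\ref{lem:criterion}~(a). For $j=4$, the same group takes $\Delta-f_5-f_6$ to each of $f_5,\ldots,f_{10}$. So $\omega_4-f_k$ is nef of type $\omega_9$ for $k\geq5$. By (N2), at most four of these six vectors $f_k$ fail to be nef, and Lemma~\ref{lem:criterion}~(a) applies again.
\end{proof}

\subsection{The type $\omega_2$}

\begin{proposition}
\label{prop:w2}
Let $v=\omega_2$. Then $\delta(L)=1$ if $L$ is as in Theorem~\ref{thm:main}~(3), and $\delta(L)=0$ otherwise.
\end{proposition}

\begin{proof}
By the proof of Lemma~\ref{lem:genus2}, the pencil $|L|$ has two non-integral members unless $L\sim F+F'+R$ with $R\cdot F=1$. In this case each curve lies in at most one member, and we must decide whether there is a second non-integral one. If a component $C$ of a simple fiber of $|2F|$ is disjoint from $R$, then $C\cdot L=0$, and the member containing $C$ is such a divisor.

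Conversely, a second non-integral member has a component $C$ with $2C\cdot F+C\cdot R=C\cdot L\leq1$, and $C$ is not contained in $F+F'+R$. So $C$ lies in a simple fiber. If $R$ meets all components of this fiber, then the fiber is $C+C'$ with $C\cdot R=C'\cdot R=1$. An effective divisor in $|L-C|=|R+C'+K|$ must contain $R$, and then $C'$. This is impossible, since $K$ is not effective.
\end{proof}

\begin{remark}
Every Enriques surface containing a $(-2)$-curve has a half-fiber $F$ and a $(-2)$-curve $R$ with $R\cdot F=1$ \cite{Cos85}. On a general nodal surface all $(-2)$-curves are congruent modulo $2\Num(Y)$, so this pencil has no reducible fibers. Hence generators as in (3) occur on such a surface.
\end{remark}

\subsection{The types $\omega_3$ and $2\omega_2$}

\begin{proposition}
\label{prop:w3}
If $v=\omega_3$ or $v=2\omega_2$, then $\delta(L)=0$.
\end{proposition}

\begin{proof}
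Let $j=3$ or $j=2$ respectively. The root system orthogonal to $v$ is $A_{j-1}+E_{10-j}$. Suppose that a contracted curve $R$ lies in $E_{10-j}$. By Lemma~\ref{lem:genus2}, both pencils of class $\omega_2$ have a member not containing $R$. Some divisor of class $v-\omega_2$ has the same property. Indeed, for $j=3$, (N2) shows that $f_3$ is the sum of a nef isotropic vector and $(-2)$-curves in $A_2$. So $\delta(L)=0$ by Lemma~\ref{lem:criterion}. From now on, we assume that $E_{10-j}$ contains no $(-2)$-curve.

For $k>j$, put $g_k=v-f_k$. This is the image of $f_k$ under the element $-1$ of the Weyl group of $E_{10-j}$. So $f_1,\ldots,f_j,g_{j+1},\ldots,g_{10}$ is another isotropic sequence with nef chamber. Call $k>j$ \emph{good} if both $f_k$ and $g_k$ are nef. By (N2), there are at least $(10-j)-2j\geq1$ good indices.

Suppose that there is a contracted curve $R=f_b-f_a$, with $a<b\leq j$. By (N2), no $f_k-f_a$ or $g_k-f_a$ with $k>j$ is a $(-2)$-curve. So there are at least $(10-j)-2(j-1)\geq3$ good indices. By Lemma~\ref{lem:adjacent}~(a), we can choose a good $k$ such that $R$ lies in neither half-fiber of class $f_k$. Let $G$ be a half-fiber of class $g_k$ not containing $R$. Adding the half-fiber in $|L-G|$ gives a non-integral member not containing $R$, so $\delta(L)=0$.

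Finally, suppose that $v$ is ample and $\delta(L)>0$. Then $f_1,\ldots,f_j$ are nef and $H^1(v-f_1-f_2)=0$. By Lemma~\ref{lem:koszul}~(a), $(\fm^2)_L$ is the hyperplane of sections vanishing at $P=F_1\cap F_2$. So, for $k$ good, a half-fiber of class $f_k$ or $g_k$ passes through $P$. By symmetry, assume that it has class $f_k$. Then $f_1+f_2-f_k$ is effective by Lemma~\ref{lem:adjacent}~(b). If $j=2$, this class is orthogonal to the ample class $v$. If $j=3$, it equals $g_k-f_3$, which is negative on the nef class $g_k$. Both are impossible.
\end{proof}

\subsection{The type $\omega_9$}

\begin{proposition}
\label{prop:w9}
Let $v=\omega_9$. Then $\delta(L)=1$ if $L$ is as in Theorem~\ref{thm:main}~(4), and $\delta(L)=0$ otherwise.
\end{proposition}

\begin{proof}
We use the vectors $e_i$ of \S\,\ref{sec:lattice}, and we take degrees with respect to $v$.

\textbf{(The ample case)} Assume that $\delta(L)>0$. All the vectors $\frac12v\pm e_i$ are nef. The root $v-f_1-f_2$ is orthogonal to $v$, so it has no cohomology. As in the previous proof, every non-integral member passes through $F_1\cap F_2$. So, for $k=3,4$, there is $h_k\in\{f_k,v-f_k\}$ such that $\beta_k=f_1+f_2-h_k$ is effective. The classes $\beta_3,\beta_4$ are distinct, they have degree $2$, and $\beta_3\cdot\beta_4=-1$. Hence $\beta_k=C+C_k$ for integral curves $C$ and $C_3\neq C_4$ of degree $1$. These are $(-2)$-curves, by the Hodge index theorem and $\phi(v)=2$. This gives the contradiction
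\[
-2=(h_4-h_3)^2=(C_3-C_4)^2\leq-4.
\]

From now on, the union $Z$ of the contracted curves is nonempty. Join $i,j\in\{1,\ldots,9\}$ if some $\pm e_i\pm e_j$ is a contracted curve, and call the connected components \emph{blocks}. The curves of a block $B$ of size $n$ form a basis of a root system $A_{n-1}$ or $D_n$, where $D_2=2A_1$ and $D_3=A_3$. After renaming the vectors $\pm e_i$, they are $e_2-e_1,\ldots,e_n-e_{n-1}$, together with $-e_{n-1}-e_n$ for $D_n$. Put $a_B=\frac12v+e_1$. Put $b_B=\frac12v-e_n$ for $A_{n-1}$, and $b_B=a_B$ for $D_n$. By (N1) these vectors are nef, and $v-a_B-b_B$ is a sum of curves of the block.

\textbf{(At least two blocks)} Assume that $\delta(L)=1$. Let $B$ be a block, and let $R$ be a contracted curve of another block. The system $|L|$ contains divisors $F+G+E$ and $F'+G'+E$, where $F,G$ are half-fibers of classes $a_B,b_B$ and $E$ is supported on the curves of $B$. Both contain $R$ by Lemma~\ref{lem:criterion}. So $R$ lies in a half-fiber of class $a_B$ and in one of class $b_B$.

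The vectors $a_B$ of distinct blocks are adjacent, so there are exactly two blocks by Lemma~\ref{lem:adjacent}~(a). Let $B$ be the larger one, of size $n\geq5$. Its curves lie in a half-fiber, so it has type $A_{n-1}$. Then $a_B\cdot b_B=1$, so the other block has no curves. Thus $Z$ is a chain $R_1+\cdots+R_7$ contained in half-fibers $F,G$ of classes $\frac12v\pm e_9$.

Any common component of $F$ and $G$ is contracted. So $F=Z+C_1$ and $G=Z+C_2$, where $C_1,C_2$ are chains without common components. They are disjoint, because $2=F\cdot G=C_1\cdot Z+C_1\cdot C_2$. On $X$, the chain $Z$ lifts to two disjoint chains $\sum R_i^{\pm}$. As $\pi^{-1}(F)$ and $\pi^{-1}(G)$ are connected, each $C_i$ has a lift $C_i^+$ joining $R_1^+$ to $R_7^-$. The cycle $R_1^++C_1^++R_7^-+C_2^+$ has square zero, and it is disjoint from its image under the covering involution. By the Hodge index theorem, the two cycles have proportional classes. But $R_2^+$ has product $1$ with the first and $0$ with the second, a contradiction. So $\delta(L)=0$.

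\textbf{(One block)} If $Z$ has type $D_9$, then $\delta(L)=1$ by Lemma~\ref{lem:criterion}~(b). Let $Z$ have type $A_8$. An integral curve $C$ disjoint from $Z$ has class $\frac d4v+t\sum e_i$, where $d\geq1$ is its degree. Here $\frac d2-t=C\cdot(\frac12v+e_1)$ is an integer, and $C^2=\frac14d^2-9t^2$ is even and at least $-2$. For $d\leq3$, this leaves only $t=\pm\frac12$ and $(d,C^2)=(1,-2)$ or $(3,0)$. For $d=1$ only one sign can occur, as $v$ is primitive, so $v$ is not a sum of four such classes. For $d=3$ the class of $C$ is primitive, because $\phi(v)=2$.

Hence a non-integral member disjoint from $Z$ is the sum of a $(-2)$-curve $R$ and an irreducible half-fiber $F$. Conversely, if such a sum belongs to $|L|$, then $R\cdot F=3$ and $R\cdot v=1$, so it contains no contracted curve. We conclude by Lemma~\ref{lem:criterion}.
\end{proof}

\section{The relations for unnodal Enriques surfaces}

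In this section $Y$ is unnodal. Let $S$ be the polynomial ring with one variable $T_F$ for each half-fiber, and let $\fn$ be the ideal generated by the variables. By Theorem~\ref{thm:main}, $\Cox(Y)=S/I$ with $I\subseteq\fn^2$. The number of minimal relations of degree $L$ is $\dim(I/\fn I)_L$.

\begin{theorem}
\label{thm:relations}
We have $I\cap\fn^3=\fn I$. Let $L$ be effective. If $L^2=0$, then $I_L=0$. If $L^2>0$ and $q(L)$ is the number of members of $|L|$ which are sums of two half-fibers, then $\dim(I/\fn I)_L=q(L)$, except in the following cases.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$L$&type $\omega_2$&type $\omega_9$&$2M+K$ with $M^2=2$\\
\hline
$q(L)$&$2$&$18$&$240$\\
$\dim(I/\fn I)_L$&$0$&$15$&$239$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

The proof removes variables one at a time using vanishing theorems, a method used for del Pezzo surfaces in \cite{TVV09}.

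\subsection{Removing variables}

On $Y$ every effective class is nef. So $H^1(w)=0$ if $w^2\geq-2$, unless $w$ is a nonzero imprimitive class of square zero. Also, $H^2(w)=0$ if $w^2<0$. By Lemma~\ref{lem:adjacent}, three half-fibers with pairwise adjacent classes have no common point.

Fix an effective $L$ of class $v$, with $v^2>0$. For a half-fiber $A$ of class $a$, let $U_A$ be the image of $T_AS_{L-A}$ in $(S/\fn I)_L$. It is a quotient of $H^0(L-A)$. Put $U_a=U_A+U_{A'}$. We call $a$ \emph{admissible} if $v-a$ is effective and is not an isotropic vector. Then $(\fn^3/\fn I)_L$ is the sum of the $U_a$ with $a$ admissible. If $a$ is admissible and $b\cdot v<a\cdot v$, then $(v-b)^2>0$, so $b$ is admissible too. Lemma~\ref{lem:koszul} applied to $L-A$ gives two rules.
\begin{enumerate}[(R1)]
\item If $H^1(v-a-2b)=0$, then $U_a\subseteq U_b$.
\item Let $B_1,B_2,B_3$ be half-fibers with pairwise adjacent classes $b_i$. If $H^1(v-a-b_i-b_j)=0$ for $i\neq j$ and $(v-a-b_1-b_2-b_3)^2<0$, then $U_a\subseteq U_{B_1}+U_{B_2}+U_{B_3}$.
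\end{enumerate}

\begin{lemma}
\label{lem:descent}
If $a$ is admissible and not minimal for $v$, then $U_a$ is contained in the sum of the $U_b$ with $b\cdot v<a\cdot v$.
\end{lemma}

\begin{proof}
Let $w=v-a$, so that $a\cdot v=a\cdot w$. If $w=kb$ with $b$ isotropic and $k\geq2$, then $U_a\subseteq U_b$ and $b\cdot v=a\cdot b<a\cdot v$. So assume that $w^2>0$, and put $\phi=\phi(w)$. Let $f$ be minimal for $v$. Then $f\neq a$, so
\begin{equation}
\label{eq:notminimal}
\phi+1\leq f\cdot w+f\cdot a<a\cdot w.
\end{equation}

\textbf{($w$ not of type $\omega_9$, $2\omega_9$, $2\omega_2$)} Choose $b$ minimal for $w$, with $m=a\cdot b$ as small as possible. By Lemma~\ref{lem:numerics}, $H^1(w-2b)=0$, so $U_a\subseteq U_b$. It remains to show that $b\cdot v<a\cdot v$. Suppose instead that $a\cdot w\leq\phi+m$. By \eqref{eq:notminimal} and the choice of $b$, the vector $f$ is not minimal for $w$. So $\phi+2\leq f\cdot v<\phi+m$, and $m\geq3$.

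Let $u=w-b$. The Hodge index theorem for $a,b,u$ gives
\[
mu^2\leq2(a\cdot u)(b\cdot u)\leq2\phi^2,
\]
so $u^2\leq\frac23\phi^2$. Take a chamber containing $w$ with $f_1=b$. The weight $\omega_1$ does not occur in $w$, since otherwise $\phi(u)=\phi$ and $u^2\geq\phi^2$. Moreover, $w^2-\phi^2\leq2\phi-\frac13\phi^2\leq3$. If two distinct weights occurred in $w$, then Lemma~\ref{lem:numerics}~(a) would give $\phi=3$ and $w^2=12$, contradicting \eqref{eq:small}. So $w$ is a multiple of a fundamental weight. Then $W_w$ fixes only the multiples of $w$, and the average of the minimal vectors for $w$ is $(\phi/w^2)w$. Therefore $m\leq\phi(\phi+m)/w^2$. This gives $m\leq\phi^2/(w^2-\phi)\leq2$, a contradiction.

\textbf{($w=k\omega_9$ with $k=1,2$)} Write $a=\frac d4\omega_9+\sum t_ie_i$, so that $\sum t_i^2=d^2/4$ and $a\cdot v=kd$. For a suitable sign, $b_i=\frac12\omega_9\pm e_i$ satisfies $b_i\cdot v=2k+\frac d2-|t_i|$. By \eqref{eq:notminimal}, $kd\geq2k+2$. So $b_i\cdot v<a\cdot v$ unless $k=1$, $d=4$, and $t_i=0$. If $d=4$, then the $t_i$ are integers, and four of them are nonzero because $a$ is primitive. In all cases, three of the $b_i$ satisfy $b_i\cdot v<a\cdot v$. Subtracting two of them from $w$ gives a class of square $\pm2$, and subtracting all three gives a root. So (R2) applies.

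\textbf{($w=2\omega_2$)} Write $a=pf_1+qf_2+y$, with $y$ in $\langle f_1,f_2\rangle^\perp\cong E_8$ and $y^2=-2pq$. By \eqref{eq:notminimal}, $a\neq f_1,f_2$, so $p,q\geq1$. Both $f_1\cdot v=2+q$ and $f_2\cdot v=2+p$ are smaller than $a\cdot v=2(p+q)$. For any root $r\in E_8$, rule (R2) applies to $f_1,f_2$, and $c=\omega_2+r$. We have $c\cdot v=4+p+q+r\cdot y$.

If $p+q\geq3$, choose $r$ with $r\cdot y\leq-2$. This is possible because all coefficients of the highest root of $E_8$ are at least $2$. Then $c\cdot v<a\cdot v$. If $p=q=1$, then $y$ is a root, and we choose $r$ with $r\cdot y=-1$. Then $v-c-2f_1=2f_2+y-r$ is a root, so $U_c\subseteq U_{f_1}$ by (R1).
\end{proof}

\subsection{Counting the relations}

\begin{proof}[Proof of Theorem~\ref{thm:relations}]
If $L^2=0$, then $S_L$ involves only two variables $T_F,T_{F'}$. Since $x_F/x_{F'}$ is a non-constant function on $X$, we have $I_L=0$. So let $v^2>0$, and put $\phi=\phi(v)$. We show that $V=(\fn^3/\fn I)_L$ injects into $H^0(L)$. By Lemma~\ref{lem:descent}, $V$ is the sum of the $U_a$ with $a$ admissible and minimal. For the types $\omega_2$ and $\omega_9$ there is no such $a$, so $V=0$. For the other types, all minimal vectors are admissible.

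Suppose that $v^2\geq6\phi-6$. If $a,b$ are adjacent minimal vectors, then $z=v-a-2b$ has $z^2=v^2-6\phi+4\geq-2$. It is primitive, because $z\cdot(b-a)=1$. So $U_a=U_b$ by (R1). Any two vectors in $W_vf_1$ are joined by a chain of adjacent ones, since each simple reflection takes $f_1$ to $f_1$ or $f_2$. Hence $V=U_{F_1}+U_{F_1'}$. The Koszul relations vanish in $S/\fn I$, so $V$ injects by Lemma~\ref{lem:koszul}~(a).

Otherwise $\phi^2\leq v^2\leq6\phi-8$, which leaves the types $\omega_0$ and $2\omega_9$. Subtracting three pairwise adjacent minimal vectors from $v$ gives a root, and subtracting four gives a class of negative square. By (R2), $V'=U_{F_1}+U_{F_2}+U_{F_3}$ contains $U_a$ for every minimal $a$ adjacent to $f_1,f_2,f_3$, and in particular for $a=f_4,f_5,f_6$. The other minimal vectors are adjacent to $f_4,f_5,f_6$, so (R2) gives $V=V'$. This space injects by Lemma~\ref{lem:koszul}~(b). We have proved that $I\cap\fn^3=\fn I$.

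It follows that $\dim(I/\fn I)_L=q(L)-\dim(\fm^2/\fm^3)_L$. If $v$ does not have type $\omega_2$, $\omega_9$, or $2\omega_2$, then $H^0(L)\subseteq\fm^3$ by Lemma~\ref{lem:koszul}, applied to $F_1,F_2,F_3$ for $2\omega_9$ and to $F_1,F_1'$ otherwise. For $\omega_2$ and $\omega_9$ we have $(\fm^3)_L=0$, while $h^0(L)$ is $2$ and $3$ respectively.

For $2\omega_2$, the only admissible vectors are $f_1$ and $f_2$. The corresponding variables give five monomials of degree $2F_1+2F_2$ and four of degree $2F_1+2F_2+K$. They are linearly independent in $\Cox(Y)$, as the two elliptic pencils map $X$ onto $\mathbb{P}^1\times\mathbb{P}^1$. Since $h^0(L)=5$, the dimension of $(\fm^2/\fm^3)_L$ is $0$ and $1$ respectively.

Finally, $\omega_2$, $\omega_9$, and $2\omega_2$ are sums of two isotropic vectors in $1$, $9$, and $120$ ways respectively, and each decomposition gives two members of $|L|$.
\end{proof}

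\section{List of generators for the Mori dream Enriques surfaces}

The dual graphs of all $(-2)$-curves on the Enriques surfaces with finite automorphism group were found in \cite{Kon86}. The graphs determine the elliptic fibrations, see also \cite[\S\,7]{MRS22}. We list the fibrations by their reducible fibers, marking the half-fibers with HF.

\begin{center}
\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|p{12.5cm}|}
\hline
I&$4\times\tE_8$, \ $2\times\tD_8$, \ $2\times(\tE_7+\tA_1\HF)$, \ $1\times(\tA_7\HF+\tA_1)$\\
\hline
II&$6\times\tD_8$, \ $4\times\tA_8$, \ $4\times\tA_8\HF$, \ $3\times(\tD_5+\tA_3\HF)$\\
\hline
III&$16\times\tD_8$, \ $2\times(2\tD_4)$, \ $8\times(\tD_6+2\tA_1\HF)$, \ $8\times(\tA_7+\tA_1)$, \ $8\times(\tA_7\HF+\tA_1\HF)$, \ $2\times(2\tA_3\HF+2\tA_1)$\\
\hline
IV&$10\times(2\tD_4)$, \ $40\times(\tD_5+\tA_3\HF)$, \ $16\times(2\tA_4)$, \ $16\times(2\tA_4\HF)$, \ $5\times(2\tA_3+2\tA_1\HF)$\\
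\hline
V&$12\times(\tE_7+\tA_1\HF)$, \ $4\times(\tE_6+\tA_2)$, \ $6\times(\tD_6+\tA_1+\tA_1\HF)$, \ $3\times(\tA_7+\tA_1)$, \ $4\times(\tA_5\HF+\tA_2+\tA_1\HF)$\\
\hline
VI&$20\times(\tE_6+\tA_2\HF)$, \ $15\times(\tD_5+\tA_3)$, \ $12\times(\tA_4+\tA_4\HF)$, \ $10\times(\tA_5+\tA_2+\tA_1\HF)$\\
\hline
VII&$20\times\tA_8$, \ $6\times(2\tA_4)$, \ $15\times(\tA_7+\tA_1\HF)$, \ $10\times(\tA_5+\tA_2\HF+\tA_1)$\\
\hline
\end{tabular}
\end{center}

\begin{theorem}
\label{thm:finite}
The numbers of generators of each kind in Theorem~\ref{thm:main} are as follows.
\begin{center}
\upshape
\begin{tabular}{|c|ccccccc|}
\hline
&I&II&III&IV&V&VI&VII\\
\hline
(1)&12&12&20&20&20&20&20\\
(2)&15&27&52&92&32&72&77\\
(3)&0&0&0&0&0&0&0\\
(4), $D_9$&0&48&0&0&0&0&0\\
(4), $A_8$&0&48&0&0&0&0&240\\
(5)&0&0&0&0&0&0&240\\
\hline
Total&27&135&72&112&52&92&577\\
\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
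Rows (1) and (2) are read from the graphs and from the list above. A pencil as in (3) has no simple fiber with more than two components, which leaves five entries of the list. For $\tA_8\HF$, $\tA_7\HF+\tA_1\HF$, and $2\tA_4\HF$, the graphs show that every $(-2)$-curve has even product with the half-fibers. For $\tA_7\HF+\tA_1$ and $2\tA_3\HF+2\tA_1$, every $(-2)$-curve has even product with each component of a simple $\tA_1$-fiber, so a rational bisection misses one of them. This gives row (3).

A nef class orthogonal to a configuration $D_9$ or $A_9$ has rank $9$ stabilizer with connected diagram, so its type is a multiple of $\omega_9$ or $\omega_0$ respectively. Each such configuration therefore gives two generators, of degrees $L$ and $L+K$.

Next, let $Z$ be an $A_8$-configuration orthogonal to some class of type $\omega_9$. All $A_8$-subsystems of $D_9$ are conjugate. So $Z^\perp$ has a basis $g,\rho$ corresponding to $f_{10},\Delta-2f_{10}$, with $g^2=0$, $\rho^2=-2$, and $g\cdot\rho=3$. Its only roots are $\pm\rho$. Its closed positive cone contains, in this order, the vectors
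\begin{equation}
\label{eq:face}
g,\quad2g+\rho,\quad g+\rho,\quad2g+3\rho,\quad g+2\rho,\quad2g+5\rho,\quad g+3\rho,
\end{equation}
of squares $0,10,4,18,4,10,0$, and no other primitive vectors of square $0$, $4$, or $10$. The middle vector is orthogonal to $\rho$, and the reflection in $\rho$ reverses the list. We look for the vectors of square $4$ in the relative interior of the face $\sigma_Z$ of the nef cone orthogonal to $Z$.

\textbf{(Types III--VI)} The graphs contain no $A_8$, and hence no $D_9$ or $A_9$.

\textbf{(Type I)} There is no $D_9$ or $A_9$, and there are four chains $A_8$. Each lies in an $\tE_8$-fiber of a pencil $|2F|$ and is disjoint from a $(-2)$-curve $R$ with $R\cdot F=3$. The only vector of square $4$ in $\sigma_Z$ is the class of $R+F$. It gives no generator, since $F$ and $F'$ are irreducible.

\textbf{(Type II)} The graph consists of three squares, joined in a ring by three edges attached at opposite vertices. It has no $A_9$. A configuration $D_9$ is given by one of six branch vertices and one of four tails, so there are $24$. If $C,C'$ are its short arms and $T$ is the sum of its other curves, then its orthogonal class is $v_0=E+C+C'+2T$. Here $E$ is the $\tD_8$-fiber containing all its curves but the end of the tail.

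A chain $A_8$ is obtained by deleting a vertex from a $9$-cycle. If the vertex is bivalent in the graph, then the chain lies in two $9$-cycles with product $2$. As $g\cdot(g+3\rho)=9$, such a chain is orthogonal to no class of type $\omega_9$. If the vertex is trivalent, then the chain $Z$ extends to a $D_9$, and $\sigma_Z$ is spanned by $v_0$ and the $9$-cycle. Their product is $6$. If the cycle is a simple fiber, then $\sigma_Z$ is spanned by $g$ and $g+\rho$, and it gives nothing new. If it is a half-fiber, then $\sigma_Z$ is spanned by $g$ and $g+2\rho$. Then $g+\rho$ is interior and neither of $\pm\rho$ is effective, so we get two generators. There are $4\cdot6=24$ such chains.

\textbf{(Type VII)} The simple edges form the line graph of the Petersen graph, which contains no $D_4$. Chains $A_8$ and $A_9$ correspond to paths with $8$ and $9$ edges in the Petersen graph. The latter has $120$ Hamiltonian paths, $20$ cycles of length $9$, and no Hamiltonian cycle. So there are $120$ configurations $A_9$.

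Let $Z$ be as above. A boundary ray of $\sigma_Z$ is isotropic, or orthogonal to an $A_9$, or orthogonal to an $A_8+A_1$. Each kind occurs at most once, since a path lies in at most one $9$-cycle, there is no Hamiltonian cycle, and $\pm\rho$ are the only roots in $Z^\perp$. So there are three cases.
\begin{itemize}
\item The rays are isotropic and of kind $A_9$. The ninth curve has product $1$ with the half-fiber, which therefore has product $3$ with the class of square $10$. By \eqref{eq:face}, $\sigma_Z$ contains no vector of square $4$. There are $20\cdot6=120$ such chains.
\item The rays are isotropic and of kind $A_8+A_1$. As for type I, the vector of square $4$ gives no generator.
\item The rays are of kinds $A_9$ and $A_8+A_1$. Then $\sigma_Z$ has exactly one interior vector of square $4$ and contains no isotropic vector, so we get two generators.
\end{itemize}
Each $A_9$ contains two chains $A_8$, so the last case occurs $2\cdot120-120=120$ times.
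\end{proof}

\end{document}
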